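\documentclass{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate,1]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sub}{sub}

\title{Optimal card sizes for matching and tiling polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Lee showed that the induced sub-hypergraphs of order $\lfloor\frac{k-1}{k}n\rfloor+1$ determine the matching polynomial of a $k$-uniform hypergraph on $n$ vertices. We show that the least such order is exactly $(k-1)\lfloor n/k\rfloor+1$ for all $n\ge k\ge2$. For $F$-tilings in graphs, where $F$ has $k$ vertices, $\kappa$ components and path cover number $\rho$, we prove that the least order lies between $\frac{k-\rho}{k}n-O(1)$ and $\frac{k-\kappa}{k}n+1$. This solves a problem of Kim and Lee whenever every component of $F$ has a Hamilton path, and so for cliques, cycles, paths and almost all graphs. We also disprove their conjecture on Hamilton cycles: a Hamiltonian and a non-Hamiltonian graph can have the same multiset of induced subgraphs of order $n-(1+o(1))n/\log_2 n$.
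\end{abstract}

\section{Introduction}\label{sec:intro}

How much of a graph can be recovered from its induced subgraphs of a given order, usually called its cards? The Reconstruction Conjecture of Kelly~\cite{Kelly} and Ulam~\cite{Ulam} predicts that the cards of order $n-1$ determine every graph on $n\ge3$ vertices. In contrast, N\'ydl~\cite{Nydl} proved that cards of order $\lfloor cn\rfloor$ do not suffice for any fixed $c<1$. We refer to Kostochka and West~\cite{KW} for a survey of reconstruction from small cards.

Individual parameters can be much easier to recover than the whole graph. Tutte~\cite{Tutte} recovered the numbers of perfect matchings and of Hamilton cycles from the cards of order $n-1$. Godsil~\cite{Godsil} showed that cards of order $\lfloor n/2\rfloor+1$ already give the number of matchings of each size, and examples of Spinoza and West~\cite{SW} show that smaller cards do not. Kim and Lee~\cite{KL} extended Godsil's theorem to $k$-uniform hypergraphs ($k$-graphs), with multi-edges permitted. We use their notation.

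\begin{definition}
For an $n$-vertex $k$-graph $H$, let $\calC(H,t)$ be the multiset of isomorphism types of its induced sub-hypergraphs of order $t$. Write $p(H,i)$ for the number of $i$-edge matchings in $H$. The \emph{matching polynomial} of $H$ is $m_k(H,x):=\sum_{i}(-1)^ip(H,i)x^{n-ki}$.
\end{definition}

For given $0\le t\le n$, we say that $\calC(H,t)$ \emph{determines} a parameter if the parameter agrees on any two $n$-vertex $k$-graphs with the same multiset $\calC(\cdot,t)$.

\begin{theorem}[{\cite[Theorem 1.4]{KL}}]\label{thm:KL}
For $n\ge k\ge2$, the multiset $\calC(H,\lfloor\frac{k-1}{k}n\rfloor+1)$ determines $m_k(H,x)$.
\end{theorem}

Kim and Lee proved that this is sharp when $k$ divides $n$. We first give the exact answer for every $n$ and for each coefficient separately.

\begin{theorem}\label{thm:matching}
Let $k\ge2$, $i\ge1$ and $n\ge ki$. For $n$-vertex $k$-graphs, $\calC(H,t)$ determines $p(H,i)$ if and only if $t\ge(k-1)i+1$. In particular, it determines $m_k(H,x)$ if and only if $t\ge(k-1)\lfloor n/k\rfloor+1$.
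\end{theorem}

This lowers the bound of Theorem~\ref{thm:KL} unless $n\equiv0,1\pmod k$. It is the easiest of our results, and can also be obtained by refining the arguments of~\cite{KL}. Our proof avoids walk-trees and applies to the number of copies of any pattern.

The main application of Theorem~\ref{thm:KL} in~\cite{KL} is to graph tilings.

\begin{definition}
Let $F$ be a $k$-vertex graph. For an $n$-vertex graph $G$, write $p_F(G,i)$ for the number of sets of $i$ pairwise vertex-disjoint copies of $F$ in $G$. The \emph{$F$-tiling polynomial} is $m_F(G,x):=\sum_i(-1)^ip_F(G,i)x^{n-ki}$. Let $t_F(n)$ be the least $t$ for which $\calC(G,t)$ determines $m_F(G,x)$, and let $c_F:=\limsup_{n\to\infty}t_F(n)/n$.
\end{definition}

Kim and Lee deduced that $c_F\le1-1/k$, noted that $c_{K_2}=1/2$, and asked for the value of $c_F$~\cite[Problem 6.1]{KL}. Their hypergraph examples do not settle this, since a card of $G$ shows much more than which $k$-sets span a copy of $F$. Our main theorem bounds $t_F(n)$ from both sides for every $F$. A \emph{path cover} of $F$ is a set of vertex-disjoint paths, possibly of order one, that covers $V(F)$. The least size of a path cover is the \emph{path cover number}.

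\begin{theorem}\label{thm:tiling}
Let $F$ be a $k$-vertex graph with $\kappa$ components and path cover number $\rho$. There is a constant $C=C(F)$ such that, for all $n\ge k$,
\[
(k-\rho)\lfloor n/k\rfloor-C\le t_F(n)\le(k-\kappa)\lfloor n/k\rfloor+1.
\]
The lower bound holds even if we only wish to determine $p_F(G,\lfloor n/k\rfloor)$, which is the number of $F$-factors when $k$ divides $n$.
\end{theorem}

\begin{corollary}\label{cor:traceable}
If every component of $F$ has a Hamilton path, then $t_F(n)=(1-\kappa/k)n+O(1)$ and $c_F=1-\kappa/k$.
\end{corollary}

Thus $c_F=1-1/k$ for cliques, cycles, paths, and almost all $k$-vertex graphs. Taking $F=K_k$, we see that Theorem~\ref{thm:matching} remains sharp up to an additive constant for the $k$-graphs formed by the $k$-cliques of a graph. On the other hand, Theorem~\ref{thm:tiling} lowers the constant $1-1/k$ for every disconnected $F$.

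Kim and Lee also conjectured that, for some $c<1$ and all large $n$, the multiset $\calC(G,\lfloor cn\rfloor)$ determines the number of Hamilton cycles~\cite[Conjecture 6.2]{KL}. Unions of cycles show that $c\ge1/2$ is necessary~\cite{SW}. We show that no $c<1$ works, even for deciding whether a Hamilton cycle exists.

\begin{theorem}\label{thm:hamilton}
For every sufficiently large $n$, there are $n$-vertex graphs $G^+$ and $G^-$, exactly one of which is Hamiltonian, such that $\calC(G^+,t)=\calC(G^-,t)$ for all
\[
t\le n-(1+o(1))\frac{n}{\log_2 n}.
\]
\end{theorem}

In particular, this is a quantitative form of N\'ydl's theorem.

Our lower bounds come from twisting a bundle of $r$ parallel paths in such a way that only the sign of the twist matters. A card can detect the sign only if it contains at least $r-1$ vertices of every cross-section. The case $r=2$ underlies the examples in~\cite{SW,KL}, and hiding a parity by local twists is the idea of Cai, F\"urer and Immerman~\cite{CFI}. Graphs whose symmetries are the even permutations were studied by Liebeck~\cite{Liebeck}, and Ivanov~\cite{Ivanov} recently used such gadgets to build graphs with many common cards. The main task here is to make the number of tilings, or Hamiltonicity, depend on the sign while spending very few additional vertices.

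\paragraph{Organization.}
Two tools for constructing graphs with equal cards are given in \S\ref{sec:prelim}. We prove the upper bounds in \S\ref{sec:upper}, and complete the proofs of Theorems~\ref{thm:matching} and~\ref{thm:tiling} in \S\ref{sec:sharp-matching} and \S\ref{sec:sharp-tiling}. Hamilton cycles are treated in \S\ref{sec:hamilton}. In \S\ref{sec:concluding}, we discuss the graphs $F$ not covered by Corollary~\ref{cor:traceable}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

We write $[n]=\{1,\dots,n\}$, and $[a,b]$ for an interval of integers. Disjoint union is denoted by $+$, and $mF$ is the disjoint union of $m$ copies of $F$. We identify the signs $\pm$ with $\pm1$. All graphs and hypergraphs that we construct are simple.

Let $\sub(P,H)$ be the number of copies of $P$ in $H$, not necessarily induced. An \emph{embedding} of a graph is an injective homomorphism. If $P=iF+jK_1$ has at most $n$ vertices and $G$ has $n$ vertices, then $\sub(P,G)$, $p_F(G,i)$ and the number of embeddings of $P$ in $G$ differ by positive factors depending only on $F,i,j,n$.

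By double counting, $\calC(H,t)$ determines $\calC(H,t')$ for $t'\le t\le n$. We use this without further mention.

In a \emph{colored} hypergraph, each vertex has a color. Isomorphisms of colored hypergraphs, including those in the definition of $\calC(H,t)$, must preserve colors. An uncolored hypergraph is regarded as having one color.

\subsection{Signed families and full copies}

\begin{lemma}\label{lem:signed}
Let $H^+$ and $H^-$ be colored hypergraphs, and let $\Omega$ be a finite nonempty set with a map $\sgn\colon\Omega\to\{+,-\}$. Let $(H_\omega)_{\omega\in\Omega}$ be hypergraphs on a common colored vertex set $V$, and let $0\le t\le|V|$. Suppose that
\begin{enumerate}
\item $H_\omega\cong H^{\sgn\omega}$ for every $\omega\in\Omega$, and
\item for every $t$-set $J\subseteq V$, there is a sign-reversing involution $\iota$ of $\Omega$ with $H_{\iota(\omega)}[J]=H_\omega[J]$ for all $\omega$.
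\end{enumerate}
Then $\calC(H^+,t)=\calC(H^-,t)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:signed}]
By (2), each sign is taken by half of $\Omega$. As $\omega$ runs over the elements of sign $\epsilon$ and $J$ over all $t$-sets, the hypergraphs $H_\omega[J]$ list $\calC(H^\epsilon,t)$ exactly $|\Omega|/2$ times. The involutions match the two lists.
\end{proof}

The \emph{type} of an edge in a colored graph is the unordered pair of colors of its ends. Given a set $R$ of types, a subgraph is \emph{$R$-full} if it has an edge of each type in $R$. The next lemma is a standard use of inclusion--exclusion in subgraph counting; compare~\cite{CDM}.

\begin{lemma}\label{lem:full}
Let $P$ be an uncolored graph, and let $G^+,G^-$ be colored $n$-vertex graphs with $\calC(G^+,t)=\calC(G^-,t)$. If they have different numbers of $R$-full copies of $P$ for some $R$, then $\calC(G,t)$ does not determine $\sub(P,G)$ for uncolored $n$-vertex graphs $G$.
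\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:full}]
For $A\subseteq R$, obtain $G^\epsilon_A$ from $G^\epsilon$ by deleting the edges with type in $A$ and then forgetting the colors. This operation can be carried out on each card, so $\calC(G_A^+,t)=\calC(G_A^-,t)$. The number of $R$-full copies of $P$ in $G^\epsilon$ is $\sum_{A\subseteq R}(-1)^{|A|}\sub(P,G_A^\epsilon)$. Hence $\sub(P,G_A^+)\ne\sub(P,G_A^-)$ for some $A$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

We use the classical expansion of injective maps in terms of homomorphisms; see~\cite[Chapter 5]{Lovasz}.

\begin{lemma}\label{lem:rank}
Let $P$ be a $k$-graph without multi-edges that has $v\le n$ vertices and $\kappa\ge1$ components. For $n$-vertex $k$-graphs, $\calC(H,v-\kappa+1)$ determines $\sub(P,H)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
The \emph{weight} of a map $\phi\colon V(P)\to V(H)$ is the product, over $e\in E(P)$, of the number of edges of $H$ with vertex set $\phi(e)$. The injective maps have total weight $|\mathrm{Aut}(P)|\sub(P,H)$. For a partition $\Pi$ of $V(P)$, let $h(\Pi)$ be the total weight of the maps that are constant on each block. By M\"obius inversion on the partition lattice, $\sub(P,H)$ is a linear combination of the numbers $h(\Pi)$, with coefficients independent of $H$.

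Fix $\Pi$. Form a bipartite multigraph $B$ whose nodes are the components of $P$ and the blocks of $\Pi$, in which each vertex of $P$ gives an edge between its component and its block. Then $h(\Pi)$ is a product with one factor for each component of $B$. Suppose that a component of $B$ consists of $b$ blocks and of $a$ components of $P$, the latter having $v'$ vertices in total. By connectedness,
\[
b\le v'-a+1\le v-\kappa+1.
\]
The corresponding factor is a weighted count of maps whose images have at most $b$ vertices. Grouping these maps by their image writes the factor as $\sum_{|J|\le b}f(H[J])$, where $f$ is an isomorphism invariant that does not depend on $H$. Thus $\calC(H,v-\kappa+1)$ determines every factor.
\end{proof}

Taking $P$ to be a matching of $i$ edges gives the upper bound in Theorem~\ref{thm:matching}. Taking uniformity two and $P=iF$, for $1\le i\le\lfloor n/k\rfloor$, gives the upper bound in Theorem~\ref{thm:tiling}.

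\section{Sharpness for matchings}\label{sec:sharp-matching}

The examples below are the teeth of Kim and Lee~\cite[\S5]{KL} with isolated vertices added. Lemma~\ref{lem:signed} gives a short verification.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
It remains to show that $\calC(H,(k-1)i)$ does not determine $p(H,i)$. For $i=1$, compare a $k$-graph having one edge with an edgeless one.

Let $i\ge2$. Take disjoint sets $L_0,\dots,L_i,C_1,\dots,C_i$, where $L_0$ and $L_i$ are singletons, the other $L_j$ are pairs, and $|C_j|=k-2$. Their union $U$ has $ki$ vertices. For each $j\in[i]$, choose one of the two maximum matchings $M_j$ between $L_{j-1}$ and $L_j$. For $\omega=(M_1,\dots,M_i)$, let $H_\omega$ have the edges $e\cup C_j$ with $j\in[i]$ and $e\in M_j$, and add $n-ki$ isolated vertices.

The graph on $L_0\cup\dots\cup L_i$ with edge set $\bigcup_jM_j$ consists of two paths. Put $\sgn\omega=+$ if $L_0$ and $L_i$ lie on the same path, and $\sgn\omega=-$ otherwise. The isomorphism type of $H_\omega$ depends only on this sign, and changing a single $M_j$ reverses the sign.

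A set $J$ of size $(k-1)i$ misses at least $i$ vertices of $U$. So it misses a vertex of some $C_j$, or it misses the whole of some $L_j$. In either case there is an index $j$ such that $H_\omega[J]$ does not depend on $M_j$. By Lemma~\ref{lem:signed}, the two isomorphism types have the same cards of order $(k-1)i$.

An $i$-edge matching of $H_\omega$ covers $U$, so it gives a perfect matching of the two paths. Conversely, working from $L_0$, we see that a perfect matching of the two paths has exactly one edge in each $M_j$, so it gives an $i$-edge matching of $H_\omega$. The paths have orders $i+1$ and $i-1$ for one sign, and $i$ and $i$ for the other. Hence $p(H_\omega,i)$ is positive for exactly one sign.
\end{proof}

\section{Sharpness for tilings}\label{sec:sharp-tiling}

We first construct a bounded family of graphs in which an alternating sum of numbers of $F$-factors is nonzero. We then merge this family into two graphs, using only a bounded number of new vertices.

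\subsection{Interplay between tilings and path covers}

Among the path covers of $F$ with $\rho$ paths, fix one whose orders $r_1,\dots,r_\rho$ maximize $\sum_h r_h^2$. Let $m>k$ be an integer.

\begin{definition}
The \emph{staircase graph} $W$ has the vertices
\[
(h,i,j)\qquad\text{with } h\in[\rho],\quad i\in[r_h],\quad j\in[m+i-1].
\]
The vertices with a given $h$ form a \emph{bundle}, those with a given $(h,i)$ form a \emph{strand}, and those with a given $(h,j)$ form the \emph{layer} $L_{h,j}$. The layers $L_{h,j}$ and $L_{h,j+1}$ are \emph{consecutive}. Each layer is an independent set. Vertices in consecutive layers are adjacent if and only if they lie on the same strand. Any two distinct non-consecutive layers, in the same bundle or not, are completely joined.
\end{definition}

Let $\Gamma=\prod_h\mathrm{Sym}([r_h])$, with $\sgn\sigma=\prod_h\sgn\sigma_h$. This group acts on the vertices with $j\le m$ by $\sigma(h,i,j)=(h,\sigma_h(i),j)$. Put
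\[
S:=\{(h,i,j)\in V(W):j<i\}.
\]
In $W-\sigma S$, the strand $(h,\sigma_h(i))$ occupies the layers indexed by $[i,m+\sigma_h(i)-1]$. Hence bundle $h$ has $mr_h$ vertices left, and $W-\sigma S$ has $km$ vertices.

\begin{lemma}\label{lem:staircase}
We have $\sum_{\sigma\in\Gamma}\sgn(\sigma)\sub(mF,W-\sigma S)\ne0$.
\end{lemma}

The cancellation in the proof is an exchange of tails, as in the lattice path argument of Gessel and Viennot~\cite{GV}.

\begin{proof}[Proof of Lemma~\ref{lem:staircase}]
Consider the pairs $(\sigma,\phi)$ in which $\phi$ is an embedding of $mF$ in $W-\sigma S$. Every such $\phi$ is bijective. We must show that the sum of $\sgn\sigma$ over all pairs is nonzero. The \emph{profile} of a pair is the map sending each vertex of $mF$ to the layer containing its image.

Fix a profile. The edges of $mF$ that go between consecutive layers are mapped into strands. They therefore form a path cover of $mF$, which depends only on the profile. Call its paths \emph{segments}. Each segment lies in one bundle and has one vertex in each layer of some interval. To bundle $h$ we also assign, for each $i\in[r_h]$, a formal \emph{$i$-th head} with interval $[0,i-1]$ and a formal \emph{$i$-th tail} with interval $[m+i,m+k]$. Segments, heads and tails are called \emph{pieces}. A \emph{chain} is a set of pieces of one bundle whose intervals partition $[0,m+k]$. It contains exactly one head and one tail.

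The pairs with our profile correspond bijectively to the partitions of all pieces into chains. Indeed, if a chain in bundle $h$ has the $i$-th head and the $i'$-th tail, we set $\sigma_h(i)=i'$ and place its segments on the strand $(h,i')$. This gives an embedding, because every edge of $mF$ outside the segments goes between completely joined layers. The inverse map reads off the segments along each strand.

Suppose that two pieces of some bundle $h$ begin at the same index $j\ge1$, and fix two such pieces. They always lie in different chains. Exchanging the parts of these two chains from index $j$ onward is an involution that multiplies $\sigma_h$ by a transposition. So the profile contributes zero.

Call all other profiles \emph{reduced}, and consider a reduced profile. The tails of bundle $h$ begin at $m+1,\dots,m+r_h$, so its segments begin at distinct indices in $[m]$. Thus each bundle has at most $m$ segments. On the other hand, each of the $m$ copies of $F$ contains at least $\rho$ segments. It follows that each bundle has exactly $m$ segments and each copy of $F$ has exactly $\rho$. By the choice of $r_1,\dots,r_\rho$,
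\[
\sum_{X\text{ a segment}}|V(X)|^2\le m\sum_{h}r_h^2.
\]
The $m$ segments of bundle $h$ have total order $mr_h$. By the Cauchy--Schwarz inequality they contribute at least $mr_h^2$ to the left side, with equality only if all have order $r_h$. So all of them have order $r_h$. Counting the vertices of a strand now gives
\[
m+\sigma_h(i)-i\equiv0\pmod{r_h}\qquad\text{for all }h\in[\rho],\ i\in[r_h].
\]
These congruences determine $\sigma$. Hence all pairs with reduced profiles have the same sign.

It remains to find one such pair. For $j\in[m]$ and $h\in[\rho]$, assign the $h$-th path of the fixed cover of the $j$-th copy of $F$ to the layers $L_{h,j},\dots,L_{h,j+r_h-1}$, in order. All other edges of $mF$ then go between completely joined layers. For each $j\in[m+r_h]$, exactly one piece of bundle $h$ ends at $j-1$ and exactly one begins at $j$. So the pieces can be partitioned into chains, and the resulting pair has a reduced profile.
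\end{proof}

\subsection{From an alternating sum to two graphs}

Among the components of $F$ of maximum order $q$, choose one, $Q$, with the fewest edges. In this subsection we assume that $q\ge3$. Let $u$ and $v$ be two leaves of a spanning tree of $Q$. Then $Q-u$ and $Q^\circ:=Q-\{u,v\}$ are connected, and both $u$ and $v$ have a neighbor in $Q^\circ$.

Since $F$ has an edge, some $r_h$ is at least two. Hence $s:=|S|$ is positive, and the sets $\Gamma^\epsilon:=\{\sigma\in\Gamma:\sgn\sigma=\epsilon\}$ have equal size. For an integer $\lambda\in[s,2s]$, to be chosen later, put
\[
I^\epsilon:=\Gamma^\epsilon\times[\lambda],\qquad N:=|I^\epsilon|\ge s,\qquad b:=N+s(q-2)(N-1).
\]
Let $b_0$ be the value of $b$ at $\lambda=2s$. It depends only on $F$. For large $n$, set
\[
m:=\lfloor n/k\rfloor-b_0>k,\qquad P:=\lfloor n/k\rfloor F+(n-k\lfloor n/k\rfloor)K_1.
\]
Note that $m$ does not depend on $\lambda$. As $b\le b_0$, there is a graph $B$ with $P\cong mF+bQ+B$.

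\begin{definition}\label{def:pair}
For $\epsilon\in\{+,-\}$, the colored graph $G^\epsilon$ is built as follows.
\begin{enumerate}
\item Start with $W$, with the layers as color classes. Add a color class $Z=\{z_\alpha:\alpha\in I^\epsilon\}$.
\item For each $a\in S$ and $\alpha=(\sigma,l)\in I^\epsilon$, add a copy $Q_{a,\alpha}$ of $Q$, called a \emph{link}. Its vertex $u$ is $z_\alpha$, its vertex $v$ is $\sigma a\in V(W)$, and its other vertices are new. For $a\in S$ and $w\in V(Q^\circ)$, the $N$ copies of $w$ in the links $Q_{a,\alpha}$ form a color class $X_{a,w}$.
\item A \emph{plug} on a color class $X$ is a new copy of $Q-u$ in which the neighbors of $u$ are joined to all of $X$. Add $N-s$ plugs on $Z$ and $N-1$ plugs on each $X_{a,w}$. Give every vertex of every plug its own color.
\item Add a disjoint copy of $B$, and give each of its vertices its own color.
\end{enumerate}
\end{definition}

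There are $b-s$ plugs, so the number of vertices is
\[
(km+s)+N+s(q-2)N+(b-s)(q-1)+|V(B)|=km+bq+|V(B)|=n.
\]
Let $R$ be the set of types of the edges with an end outside $V(W)\cup Z$. This set is the same for both signs, since $\sigma a$ and $a$ lie in the same layer.

\begin{lemma}\label{lem:same}
For $t=(k-\rho)(m-k)-1$ and every $\lambda\in[s,2s]$, we have $\calC(G^+,t)=\calC(G^-,t)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:same}]
Let $\Omega$ consist of the families $\omega$ of permutations $\omega_{h,j}$ of $[r_h]$, for $h\in[\rho]$ and $k<j\le m$. Put $\sgn\omega=\prod_{h,j}\sgn\omega_{h,j}$. Obtain $G_\omega$ from $G^+$ by replacing, for each such $(h,j)$, the matching between $L_{h,j-1}$ and $L_{h,j}$ with the edges from $(h,i,j-1)$ to $(h,\omega_{h,j}(i),j)$.

Define $\tau\in\Gamma$ by $\tau_h=\omega_{h,m}\cdots\omega_{h,k+1}$. Permute the vertices of $L_{h,j}$ by $\omega_{h,m}\cdots\omega_{h,j+1}$ for $k<j<m$, and by $\tau_h$ for $j\le k$. This restores the edges of $W$ and moves each attachment vertex $\sigma a$ to $\tau\sigma a$. Renaming each index $(\sigma,l)$ as $(\tau\sigma,l)$ then shows that $G_\omega\cong G^{\sgn\tau}=G^{\sgn\omega}$.

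Since $t<(m-k)\sum_h(r_h-1)$, every $t$-set $J$ misses two vertices $(h,i,j)$ and $(h,i',j)$ of some layer with $k<j\le m$. Replacing $\omega_{h,j}$ by $(i\ i')\,\omega_{h,j}$ reverses the sign and changes only edges at these two vertices. So Lemma~\ref{lem:signed} applies.
\end{proof}

\begin{lemma}\label{lem:different}
For some $\lambda\in[s,2s]$, the graphs $G^+$ and $G^-$ have different numbers of $R$-full copies of $P$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:different}]
Let $P'$ be an $R$-full copy of $P$ in $G^\epsilon$. It is spanning, and its components have at most $q$ vertices. By fullness, it contains $B$ and all edges inside the plugs.

Consider a plug on a class $X$. It is connected, has $q-1$ vertices, and is joined to $X$ in $P'$. Its component therefore has exactly one more vertex, which lies in $X$. By fullness this component is a copy of $Q$. Distinct plugs use distinct vertices, so they leave exactly $s$ vertices of $Z$ and exactly one vertex $x_{a,w}$ of each $X_{a,w}$.

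Fix $a\in S$. For each edge $ww'$ of $Q^\circ$, fullness forces $x_{a,w}x_{a,w'}\in E(P')$. Since $Q^\circ$ is connected, all the vertices $x_{a,w}$ lie in a single link $Q_{a,\alpha(a)}$. Fullness also forces the edges of this link from $Q^\circ$ to $u$ and $v$. Hence the $q$ vertices of the link are the vertex set of a component of $P'$. They induce a copy of $Q$ in $G^\epsilon$, and no $q$-vertex component of $P$ has fewer edges than $Q$. So this component is the whole link.

The $s$ links found in this way are distinct components, so they are disjoint and use up the rest of $Z$. Write $\alpha(a)=(\sigma_a,l_a)$. We have accounted for $B$ and for $b$ components isomorphic to $Q$. What remains of $P'$ is therefore a copy of $mF$ in $W-\{\sigma_aa:a\in S\}$.

Conversely, take disjoint links $Q_{a,\alpha(a)}$ for $a\in S$, and a copy of $mF$ in the rest of $W$. By distributing the unused vertices among the plugs, we can extend this to an $R$-full copy of $P$ in exactly $K:=(N-s)!\,((N-1)!)^{s(q-2)}$ ways.

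For $\boldsymbol\sigma=(\sigma_a)_{a\in S}$, let $f(\boldsymbol\sigma)=\sub(mF,W-\{\sigma_aa:a\in S\})$ if the vertices $\sigma_aa$ are distinct, and let $f(\boldsymbol\sigma)=0$ otherwise. Counting the choices of $(l_a)$ that make $\alpha$ injective, we find that $G^\epsilon$ has $Kg^\epsilon(\lambda)$ $R$-full copies of $P$, where
\[
g^\epsilon(\lambda):=\sum_{\boldsymbol\sigma\in(\Gamma^\epsilon)^S}f(\boldsymbol\sigma)\prod_{\gamma\in\Gamma^\epsilon}(\lambda)_{|\{a\,:\,\sigma_a=\gamma\}|}
\]
and $(\lambda)_j=\lambda(\lambda-1)\cdots(\lambda-j+1)$. This is a polynomial in $\lambda$ of degree at most $s$. The product is divisible by $\lambda^2$ unless all $\sigma_a$ are equal. So the coefficient of $\lambda$ in $g^+-g^-$ is
\[
(-1)^{s-1}(s-1)!\sum_{\sigma\in\Gamma}\sgn(\sigma)\sub(mF,W-\sigma S),
\]
which is nonzero by Lemma~\ref{lem:staircase}. Thus $g^+-g^-$ cannot vanish at all $s+1$ integers of $[s,2s]$.
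\end{proof}

\subsection{Proof of Theorem~\ref{thm:tiling}}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
The upper bound was proved in \S\ref{sec:upper}. For the lower bound, we may assume that $n$ is large and that $F$ has an edge.

If all components of $F$ have order at most two, then $F$ consists of $k-\rho$ disjoint edges and some isolated vertices. In this case $p_F(G,\lfloor n/k\rfloor)$ is a fixed positive multiple of $p(G,(k-\rho)\lfloor n/k\rfloor)$, and Theorem~\ref{thm:matching} for uniformity two gives the result.

Otherwise, Lemmas~\ref{lem:same},~\ref{lem:different} and~\ref{lem:full} show that cards of order
\[
(k-\rho)(\lfloor n/k\rfloor-b_0-k)-1
\]
do not determine $\sub(P,G)$, which is a fixed positive multiple of $p_F(G,\lfloor n/k\rfloor)$.
\end{proof}

\section{Hamilton cycles}\label{sec:hamilton}

A cycle through $r$ marked vertices permutes them cyclically, and every such permutation has sign $(-1)^{r-1}$. We build a digraph that checks this sign. Let $r\ge3$.

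A \emph{state} is a sequence of distinct elements of $[r]$, possibly empty, taken up to even rearrangements. There are two states of length $r$, namely $A^+$ and $A^-$, consisting of the even and the odd permutations. If $j$ does not occur in a state $A$, appending it gives a well-defined state $Aj$. We call $e=(A,j)$ a \emph{move} from $A$ to $Aj$, with \emph{label} $j$ and \emph{level} $|A|+1$. Each subset of $[r]$ supports at most two states, so the number $M$ of moves is at most $2\sum_{X\subseteq[r]}(r-|X|)=r2^r$.

\begin{definition}
For $\epsilon\in\{+,-\}$, the digraph $D^\epsilon$ has vertices $o,p_1,\dots,p_r$, together with four vertices $x_e,\bar x_e,y_e,\bar y_e$ for each move $e$. It has the following arcs, where $e$ and $f$ denote distinct moves.
\begin{enumerate}
\item $p_r\to o$, and $o\to x_e$ if $e$ has level $1$.
\item $x_e\to x_f$ if $f$ starts where $e$ ends, and $x_e\to\bar x_f$ if $e$ ends at $A^\epsilon$.
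\item All arcs $\bar x_e\to\bar y_e$ and $\bar y_e\to\bar x_f$.
\item $\bar y_f\to y_e$ if $e$ has level $r$, and $p_i\to y_e$ if $e$ has level $i<r$.
\item $y_e\to p_j$ if $e$ has label $j$.
\end{enumerate}
A \emph{tour} is a directed cycle that contains $o,p_1,\dots,p_r$ and exactly one vertex from each of the pairs $\{x_e,\bar x_e\}$ and $\{y_e,\bar y_e\}$.
\end{definition}

\begin{lemma}\label{lem:tour}
The digraph $D^\epsilon$ has a tour if and only if $\epsilon=(-1)^{r-1}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tour}]
Consider a tour. The arc $\bar x_e\to\bar y_e$ is the only arc leaving $\bar x_e$ and the only arc entering $\bar y_e$. So the tour contains both or neither of these vertices. Consequently, it contains $x_e$ if and only if it contains $y_e$.

The set of unbarred $x$-vertices can be entered only from $o$, and can be left only through a move ending at $A^\epsilon$. Hence its vertices on the tour form a path $x_{e_1},\dots,x_{e_r}$ following $o$, where the moves $e_1,\dots,e_r$ lead from the empty state to $A^\epsilon$. Their labels $\pi(1),\dots,\pi(r)$ define a permutation $\pi$ of sign $\epsilon$.

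The unbarred $y$-vertices of the tour are thus $y_{e_1},\dots,y_{e_r}$. For $i<r$, the tour must contain $p_i\to y_{e_i}\to p_{\pi(i)}$. After $p_r$ it visits $o,x_{e_1},\dots,x_{e_r}$, then some barred vertices, and then $y_{e_r}$ and $p_{\pi(r)}$. So $\pi$ describes the cyclic order of $p_1,\dots,p_r$ on the tour. It is therefore an $r$-cycle, and $\epsilon=(-1)^{r-1}$.

Conversely, if $\epsilon=(-1)^{r-1}$, take an $r$-cycle $\pi$ and the moves $e_1,\dots,e_r$ that spell it. The route just described is a tour if its barred part runs through $\bar x_f,\bar y_f$ for all other moves $f$, in any order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hamilton}]
Put $r=\lfloor\log_2n-3\log_2\log_2n\rfloor$, so that $M\le n/(\log_2n)^2$. Write
\[
n=r\ell+18M+3+d\qquad\text{with }0\le d<r.
\]
For large $n$ we have $r,\ell\ge3$. We turn $D^\epsilon$ into a graph in two steps.

First, for each pair $\{w,\bar w\}$ in the definition of a tour, make the arcs that left $w$ leave $\bar w$ instead, and vice versa. Then add a vertex $w^*$ joined in both directions to $w$ and $\bar w$. A directed Hamilton cycle of the new digraph must contain $w\to w^*\to\bar w$ or $\bar w\to w^*\to w$. The first path is entered and left by original arcs of $w$, and the second by original arcs of $\bar w$. So directed Hamilton cycles correspond to tours of $D^\epsilon$.

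Second, as in Karp's reduction~\cite{Karp}, replace every vertex $w$ by an undirected path from $w^{\mathrm{in}}$ to $w^{\mathrm{out}}$, and every arc $w\to z$ by the edge $w^{\mathrm{out}}z^{\mathrm{in}}$. Use paths of order $\ell$ for $p_1,\dots,p_r$, of order $3+d$ for $o$, and of order $3$ for the other $6M$ vertices. The resulting graph $G^\epsilon$ has $n$ vertices. The inner vertices of these paths have degree two, so a Hamilton cycle traverses each path completely. Every other edge joins an out-end to an in-end. Hence $G^\epsilon$ is Hamiltonian if and only if $D^\epsilon$ has a tour. By Lemma~\ref{lem:tour}, this holds for exactly one sign.

We now compare the cards. Denote the path replacing $p_i$ by $(i,1),\dots,(i,\ell)$, starting at $p_i^{\mathrm{in}}$. For a sequence $\omega=(\omega_2,\dots,\omega_\ell)$ of permutations of $[r]$, obtain $G_\omega$ from $G^+$ by joining $(i,j-1)$ to $(\omega_j(i),j)$ instead of $(i,j)$. Put $\tau=\omega_\ell\cdots\omega_2$ and $\sgn\omega=\sgn\tau$.

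If we name the $r$ new paths after their last vertices, then $G_\omega$ is the graph obtained by the two steps above from $D^+$ with each arc $y_e\to p_j$ changed to $y_e\to p_{\tau(j)}$. Now rename the states and moves by applying $\tau$ to their entries. This preserves levels and the succession of moves, changes label $j$ to $\tau(j)$, and sends $A^+$ to $A^{\sgn\tau}$. Therefore $G_\omega\cong G^{\sgn\omega}$.

A set of $t:=(r-1)(\ell-1)-1$ vertices misses two vertices $(i,j)$ and $(i',j)$ for some $j\ge2$. Replacing $\omega_j$ by $(i\ i')\,\omega_j$ does not change the subgraph induced on this set. Lemma~\ref{lem:signed} gives $\calC(G^+,t)=\calC(G^-,t)$, and
\[
n-t=\ell+r+18M+3+d\le\frac nr+O\!\left(\frac{n}{(\log n)^2}\right)=(1+o(1))\frac n{\log_2n}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have not determined $c_F$ when some component of $F$ has no Hamilton path. It is tempting to guess that $c_F=1-\rho/k$ always holds, which would give $c_{K_{1,s}}=2/(s+1)$ for $s\ge2$. The construction of~\cite{CFI}, applied to a caterpillar, shows that this is false.

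\begin{proposition}\label{prop:star}
For integers $1\le d<s$, we have $c_{K_{1,s}}\ge(d+1)/(s-1+2^{d+1})$. In particular, $c_{K_{1,s}}>2/(s+1)$ for $s\ge12$, and $c_{K_{1,s}}\ge(1-o(1))(\log_2s)/s$ as $s\to\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Obtain a tree $T$ from a path $w_1\cdots w_{m+1}$ by attaching $s-1$ leaves to each of $w_1,\dots,w_m$. Let $T'$ be a subtree that keeps the path and $d$ of the attached leaves at each of these vertices. For $w\in V(T)$, take a color class $V_w$ consisting of the $\pm1$-vectors that are indexed by the edges of $T'$ at $w$ and have product $1$. This class is a singleton if $w$ is a leaf of $T$. For $\omega\in\{\pm1\}^{E(T')}$, define $G_\omega$ as follows: for each edge $e=ww'$ of $T$, join $x\in V_w$ to $y\in V_{w'}$ if $e\notin E(T')$ or $x_ey_e=\omega_e$.

Negating two coordinates in one class shows that negating $\omega$ on two adjacent edges preserves the isomorphism type. As $T'$ is connected, the type depends only on $\sgn\omega:=\prod_e\omega_e$. A set of $(d+1)m$ vertices misses $V_w$ for some $w\in V(T')$, and negating $\omega$ on an edge at $w$ does not affect the subgraph it induces. By Lemma~\ref{lem:signed}, the two types have the same cards of order $(d+1)m$.

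Take $R=E(T)$. An $R$-full copy of $mK_{1,s}$ has exactly one edge of each type, so it projects to a decomposition of $T$ into $s$-edge stars. Each of $w_1,\dots,w_m$ is the center of exactly one star, and working from $w_1$ shows that the star at $w_j$ contains $w_jw_{j+1}$. The copy is thus specified by centers $x^j\in V_{w_j}$ for $j\in[m]$ and leaves $y^j\in V_{w_j}\setminus\{x^j\}$ for $2\le j\le m$. Each such choice occurs in exactly one $G_\omega$, and then $\sgn\omega=\prod_{j=2}^mx^j_{e_j}y^j_{e_j}$, where $e_j=w_{j-1}w_j$. The coordinate $e_j$ sums to zero over $V_{w_j}$, so the signed number of $R$-full copies over all $\omega$ is
\[
|V_{w_1}|\prod_{j=2}^m\bigl(-|V_{w_j}|\bigr)\ne0.
\]
Each $G_\omega$ has at most $m(s-1+2^{d+1})$ vertices, and the argument is unaffected by adding isolated vertices. Lemma~\ref{lem:full} now gives the first assertion. For the other two, take $d=2$ and $d=\lfloor\log_2s-\log_2\log_2s\rfloor$.
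\end{proof}

We do not know whether the upper bound of Theorem~\ref{thm:tiling} is always asymptotically sharp. The smallest open case is the claw, for which $1/2\le c_{K_{1,3}}\le3/4$.

\begin{problem}
Is $c_F<1-1/k$ for every connected $k$-vertex graph $F$ without a Hamilton path?
\end{problem}

The term $n/\log_2n$ in Theorem~\ref{thm:hamilton} comes from the exponential size of the digraph that checks the sign. It would be interesting to know whether this is the true order.

\begin{problem}
Is there a constant $c>0$ such that $\calC(G,n-\lfloor cn/\log n\rfloor)$ determines the number of Hamilton cycles of an $n$-vertex graph $G$ for all large $n$?
\end{problem}

\end{document}
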